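\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\CA}{\mathcal{C}_{\mathsf{A}}}
\newcommand{\PredR}{\mathrm{PredR}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\hs}{h_{\mathsf{suc}}}
\newcommand{\hl}{h_{\mathsf{lim}}}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\fs}{\mathsf{f}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem*{theorem*}{Theorem}

\title{A Short Proof of the Classification of Predicative Ordinal Recursion
on the Constructive Veblen Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
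\maketitle

\begin{abstract}
Akbar Tabatabai, Greati and Ramanayake carried the predicative recursion of
Bellantoni and Cook over to constructive ordinals. They associated a class
$\PredR_\A$ of numerical functions with every downset $\A$ of such ordinals.
When $\A$ has an infinite member and its members are built from zero by addition
and the Veblen functions of finite index, they identified $\PredR_\A$ as either
a specific Grzegorczyk class or the class of primitive recursive functions.

We give a short proof of their theorem in full. The slow-growing hierarchy
controls both inclusions: it provides a clock for simulating bounded recursion,
and it bounds the length of every ordinal recursion. The argument uses no
machine model and no normal form theorem for ordinals. It assumes only textbook
properties of the Grzegorczyk classes.
\end{abstract}

\tableofcontents

\section{Introduction}

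A definition is predicative when it does not presuppose a totality that contains
the object being defined. Nelson~\cite{Nelson} and Leivant~\cite{Leivant} made
this demand of the natural numbers themselves. It then turns into a restriction
on recursion: a value that a recursion is still producing may serve as data, but
it may not drive another recursion. Bellantoni and Cook~\cite{BC} enforced the
restriction by dividing the inputs of a function into \emph{normal} and
\emph{safe} ones. The same discipline makes sense over any well-founded
structure, and one may ask how its computational power depends on the structure.

\subsection{Predicative recursion and subrecursive hierarchies}

Over binary strings, predicative recursion gives polynomial time~\cite{BC}, and
over the natural numbers it gives the Grzegorczyk class
$\E_2$~\cite{Bellantoni}. Bellantoni and Niggl~\cite{BN} and Wirz~\cite{Wirz}
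reached the higher Grzegorczyk classes by refining the division of the inputs.
In proof theory, Ostrin and Wainer~\cite{OW} and Spoors~\cite{Spoors} studied
the corresponding restriction on induction, and found that it leads to bounds in
the slow-growing hierarchy $\{G_\alpha\}$. The comparison of that hierarchy with
the Grzegorczyk hierarchy is older; see Cichon and Wainer~\cite{CW}.

Akbar Tabatabai, Greati and Ramanayake~\cite{AGR} kept two sorts of numerical
inputs and let the recursion run over a downset $\A$ of constructive ordinals.
Write $\PredR_\A$ for the resulting class of numerical functions. Let $\Phi_k$
be generated from $0$ by addition and the constructive Veblen functions $\phi_i$
with $i<k$, let $\Phi_\omega=\bigcup_k\Phi_k$, and let $\Psi_\omega$ consist of
the finite sums of finite powers of $\omega$. Call $\A$ \emph{bounded} if some
$\Phi_k$ contains it. Its \emph{level} $l(\A)$ is then $0$ if
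$\A\subseteq\Psi_\omega$, and the least $k\geq1$ with $\A\subseteq\Phi_k$
otherwise. Their classification reads as follows.

\begin{theorem*}[Main theorem of \cite{AGR}]
Suppose that the downset $\A\subseteq\Phi_\omega$ has an infinite member. Then
$\PredR_\A$ is $\E_{l(\A)+2}$ when $\A$ is bounded, and is the class $\PR$ of
primitive recursive functions when $\A$ is unbounded.
\end{theorem*}

\subsection{Our contribution}

We reprove this theorem. The only earlier proof known to us is the one
in~\cite{AGR}, and we shorten it in three ways.

First, we measure ordinals by $G$ alone. The number $G_\alpha(n)$ counts only
the successor steps on a path, so \cite{AGR} introduces a separate length
hierarchy, and two further families of functions to bound it. We observe that,
on $\Phi_\omega$, every step to a child of index below $n$ strictly lowers
$G_\alpha(n)$, even at a limit (Lemma~\ref{descent}). Thus $G$ already bounds
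the length of a recursion.

Second, we do not seek bounds that are uniform in the ordinal. A derivation
mentions finitely many ordinal constants, and its evaluation only moves down
from them. It is therefore enough to bound $G_\alpha$ for these fixed constants.
The bounds do not depend on how ordinals are named, and an ordinal may have
several names. This removes the unique representation theorem of~\cite{AGR}, the
auxiliary classes $\Phi^m_k$ and $\Psi^m_k$, and the continuity lemma used to
pass to their unions. One induction then gives both the bounding lemma and the
simulation, at every level (Lemma~\ref{simulation}).

Third, we simulate bounded recursion directly, using any infinite ordinal of
$\A$ as a clock (Lemma~\ref{clock}). A clock is allowed to run for too long, so
we need neither the dichotomy theorem of~\cite{AGR} nor its translation between
finite ordinals and normal inputs. We also avoid Turing machines, Ritchie's
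theorems~\cite{Ritchie}, and the characterization of $\E_2$
in~\cite{Bellantoni}.

Several ingredients are inherited. The use of one large normal input as a clock,
and bounds of the shape $b+\max\bar a$, are due to Bellantoni and
Cook~\cite{BC}. The functions $Q_k$ and Lemma~\ref{collapse} appear
in~\cite{AGR}, which refers to~\cite{Odifreddi}; they are an instance of the
collapsing method of~\cite{CW}. Lemmas~\ref{Qgrowth} and~\ref{small} are
variants of estimates in~\cite{AGR}. From that paper we also take the unfolding
of an ordinal recursion along its path, and the use of a separate, more compact
notation for $\Psi_\omega$. Lemma~\ref{descent} is modeled on the familiar
monotonicity of $G$ on structured ordinals~\cite{FW} and on Cantor normal
forms~\cite{Cichon}. It needs its own proof, since Veblen trees need not be
structured~\cite{AGR}. Everything we use, apart from Fact~\ref{facts}, is proved
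below.

\subsection*{Outline of the paper}

Sections~\ref{sec:prelim}--\ref{sec:pred} fix the definitions.
Section~\ref{sec:veblen} computes $G$ on the Veblen hierarchy.
Section~\ref{sec:main} reduces the main theorem to two simulations, which occupy
Sections~\ref{sec:lower} and~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

We write $f^{(i)}$ for the $i$-th iterate of $f$, and $\monus$ for truncated
subtraction. The maximum of an empty tuple is $0$, and constants count as
nullary functions. A \emph{majorant} of $f$ is a function that is everywhere at
least $f$.

Put $h_1(y)=y^2+2$ and $h_{k+1}(y)=h_k^{(y)}(2)$. These functions are
increasing. For $k\geq2$, the Grzegorczyk class $\E_k$ is generated from zero,
successor, the projections, addition\footnote{Addition is missing from the list
printed in~\cite{AGR}. It is present in~\cite{Rose}, whose definition that paper
follows.} and $h_1,\dots,h_{k-1}$ by composition and \emph{bounded recursion},
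that is, primitive recursion whose result has a majorant already in the class.
The following properties are classical~\cite{Grz,Rose,Odifreddi}.

\begin{fact}\label{facts}
Let $k\geq2$.
\begin{itemize}
\item[$(i)$] $\E_k\subseteq\E_{k+1}$, and the union of these classes is $\PR$.
\item[$(ii)$] $\E_k$ is closed under definition by cases and bounded sums. It
contains multiplication, $\monus$, $\min$, $\max$, and the Cantor coding of
tuples of any fixed length together with its inverses. This coding is monotone
in each entry.
\item[$(iii)$] Each $f\in\E_k$ satisfies
$f(\bar x)\leq h_{k-1}^{(M)}(\sum_i x_i)$ for some constant $M$. The function
$h_k$ has no majorant in $\E_k$.
\item[$(iv)$] If $f(n,y)$ is in $\E_k$, then
$(i,n,y)\mapsto f(n,\cdot)^{(i)}(y)$ is in $\E_{k+1}$.
\item[$(v)$] $\E_3$ is the class of elementary functions. It contains
exponentiation and is closed under bounded search and bounded course-of-values
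recursion. In particular, it contains the usual syntactic operations on words
coded as numerals, such as concatenation, repetition and bracket matching.
\end{itemize}
\end{fact}

\section{Constructive Ordinals}\label{sec:ord}

The set $\Omega$ of \emph{constructive ordinals}, or just \emph{ordinals}, is
generated by three rules. It contains $0$; with $\alpha$ it contains the
\emph{successor} $\alpha+1$; and with any sequence $\alpha_0,\alpha_1,\dots$ it
contains the \emph{limit} $\langle\alpha_i\rangle_i$. Equality is equality of
trees. The \emph{kind} of an ordinal records whether it is zero, a successor or
a limit. We identify $m\in\N$ with the $m$-th successor of $0$. These ordinals
are \emph{finite}, and all others, such as $\omega=\langle i+1\rangle_i$, are
\emph{infinite}.

For $j\in\N$, the $j$-th \emph{child} of an ordinal is given by
\[
0[j]=0,\qquad(\alpha+1)[j]=\alpha,\qquad\langle\alpha_i\rangle_i[j]=\alpha_j .
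\]
We write $\alpha[j]^i$ for the result of taking the $j$-th child $i$ times. A
\emph{downset} is a set of ordinals closed under taking children.

Addition is defined by $\alpha+0=\alpha$, $\alpha+(\beta+1)=(\alpha+\beta)+1$
and $\alpha+\langle\beta_i\rangle_i=\langle\alpha+\beta_i\rangle_i$. By
induction on the rightmost argument, it is associative and $0+\alpha=\alpha$.
For $c\in\N$, let $\alpha\cdot c$ be the sum of $c$ copies of $\alpha$. Directly
from the definition,
\begin{equation}\label{sumchild}
\text{if }\beta\neq0,\text{ then }\alpha+\beta\text{ has the kind of }\beta
\text{ and }(\alpha+\beta)[j]=\alpha+\beta[j].
\end{equation}

The \emph{slow-growing hierarchy} is defined by
\[
G_0(n)=0,\qquad G_{\alpha+1}(n)=G_\alpha(n)+1,\qquad
G_\lambda(n)=G_{\lambda[n]}(n),
\]
where $\lambda$, here and below, denotes a limit. We have $G_m(n)=m$ for finite
$m$, and $G_{\alpha+\beta}=G_\alpha+G_\beta$ by induction on $\beta$.

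\section{Predicative Ordinal Recursive Functions}\label{sec:pred}

We now recall the function algebra of~\cite{AGR}. Its members
$f(\bar\mu,\bar n;\bar a)$ take values in $\N$. They have ordinal inputs
$\bar\mu$ ranging over a downset $\A$, normal inputs $\bar n\in\N$, and safe
inputs $\bar a\in\N$.

\begin{definition}[\cite{AGR}]
The initial functions of $\CA$ are the constant $0$, the projections of
$(\bar n;\bar a)$, the successor $a+1$ and the predecessor $a\monus1$ of a safe
input, and the conditional $C(;a,b,c)$, which is $b$ if $a=0$ and $c$ otherwise.
The class is generated from them by the following rules.
\begin{itemize}
\item \emph{Predicative ordinal recursion}, from $g$, $\hs$, $\hl$ and a
\emph{selector} $q(\bar n;)$:
\begin{align*}
f(0,\bar\nu,\bar n;\bar a)&=g(\bar\nu,\bar n;\bar a),\\
f(\mu+1,\bar\nu,\bar n;\bar a)&=
  \hs(\mu,\bar\nu,\bar n;f(\mu,\bar\nu,\bar n;\bar a),\bar a),\\
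f(\lambda,\bar\nu,\bar n;\bar a)&=
  \hl(\lambda,\bar\nu,\bar n;f(\lambda[q(\bar n;)],\bar\nu,\bar n;\bar a),\bar a).
\end{align*}
\item \emph{Safe composition}:
$f(\bar\mu,\bar n;\bar a)=
h(\bar\mu,\bar s(\bar\mu,\bar n;);\bar t(\bar\mu,\bar n;\bar a))$.
\item \emph{Constant substitution}: fixing an ordinal input to be a member of
$\A$.
\item \emph{Structural rules}: exchanging two ordinal inputs, identifying two of
them, or adding a dummy one.
\end{itemize}
The class $\PredR_\A$ consists of the functions $\bar n\mapsto f(\bar n;)$,
where $f\in\CA$ has only normal inputs.
\end{definition}

Dummy inputs and projections let us use safe composition freely, provided that
no safe variable occurs inside a normal position. In particular, $\PredR_\A$ is
closed under composition.

\begin{lemma}\label{iterate}
If $e(w;a)\in\CA$, then $I(\mu,w;a)=e(w;\cdot)^{(G_\mu(w))}(a)$ is in $\CA$. In
particular, $a+G_\mu(w)$ and $a\monus G_\mu(w)$ are in $\CA$, with $w$ normal
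and $a$ safe, and $G_\alpha\in\PredR_\A$ for every $\alpha\in\A$.
\end{lemma}
\begin{proof}
Use the recursion $I(0,w;a)=a$, $I(\mu+1,w;a)=e(w;I(\mu,w;a))$ and
$I(\lambda,w;a)=I(\lambda[w],w;a)$. For the rest, let $e$ be the successor or
the predecessor, and substitute $\mu=\alpha$ and $a=0$ to get $G_\alpha$.
\end{proof}

\section{Constructive Veblen Hierarchy}\label{sec:veblen}

This section contains all the estimates on ordinals that the two simulations
need.

\begin{definition}[\cite{AGR}]\label{veblen}
The functions $\phi_k:\Omega\to\Omega$ are defined by $\phi_0(0)=1$ and
\begin{align*}
\phi_0(\beta+1)&=\langle\phi_0(\beta)\cdot(j+1)\rangle_j, &
\phi_{k+1}(0)&=\langle\phi_k^{(j)}(0)\rangle_j,\\
\phi_{k+1}(\beta+1)&=\langle\phi_k^{(j)}(\phi_{k+1}(\beta)+1)\rangle_j, &
\phi_k(\lambda)&=\langle\phi_k(\lambda[j])\rangle_j .
\end{align*}
We also write $\omega^\beta$ for $\phi_0(\beta)$. The set $\Phi_k$ is the
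closure of $\{0\}$ under addition and the $\phi_i$ with $i<k$, and
$\Phi_\omega=\bigcup_k\Phi_k$. The set $\Psi_\omega$ is the closure of
$\{0\}\cup\{\omega^p\mid p\in\N\}$ under addition.
\end{definition}

We have $\Psi_\omega\subseteq\Phi_1\subseteq\Phi_2\subseteq\cdots$. For
$\alpha\in\Phi_\omega$, let the \emph{level} $l(\alpha)$ be $0$ if
$\alpha\in\Psi_\omega$, and the least $k\geq1$ with $\alpha\in\Phi_k$ otherwise.
To prove a property by \emph{induction on the generation} of
$\alpha\in\Phi_\omega$ is to check that it holds of $0$ and is preserved by
addition and by each $\phi_k$.

\subsection{Collapse and descent}

For a parameter $n\in\N$, define functions $Q_k:\N\to\N$ by
\[
Q_0(y)=(n+1)^y,\qquad Q_{k+1}(0)=Q_k^{(n)}(0),\qquad
Q_{k+1}(y+1)=Q_k^{(n)}(Q_{k+1}(y)+1).
\]
We write $Q_k(n,y)$ when the parameter varies. For $n\geq1$, induction on $k$
shows that
\begin{equation}\label{mono}
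Q_k\text{ is strictly increasing and }Q_k(y)>y\text{ for all }y.
\end{equation}
Indeed, if this holds for $k$, then $Q_{k+1}(0)\geq Q_k(0)>0$ and
$Q_{k+1}(y+1)>Q_{k+1}(y)$. This also shows that $Q_k(0)$ is nondecreasing in
$k$.

\begin{lemma}[Collapse]\label{collapse}
$G_{\phi_k(\beta)}(n)=Q_k(G_\beta(n))$ for all $k,n\in\N$ and $\beta\in\Omega$.
\end{lemma}
\begin{proof}
Use induction on $k$ and, within it, on $\beta$. The case $k=0$, $\beta=0$ is
immediate. Otherwise $\phi_k(\beta)$ is a limit, and we evaluate $G$ at its
$n$-th child. Put $y=G_\beta(n)$. By additivity and the induction hypotheses,
the four displayed clauses of Definition~\ref{veblen} give
\begin{align*}
(n+1)\,Q_0(y)&=Q_0(y+1), & Q_k^{(n)}(0)&=Q_{k+1}(0),\\
Q_k^{(n)}(Q_{k+1}(y)+1)&=Q_{k+1}(y+1), &
Q_k(G_{\lambda[n]}(n))&=Q_k(G_\lambda(n)),
\end{align*}
which are the required values.
\end{proof}

\begin{lemma}[Descent]\label{descent}
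If $\alpha\in\Phi_\omega$ is nonzero and $j<n$, then
$G_{\alpha[j]}(n)<G_\alpha(n)$.
\end{lemma}
\begin{proof}
Use induction on the generation of $\alpha$. If $\alpha=\beta+\gamma$, then
either $\gamma=0$ and $\alpha=\beta$, or $\gamma\neq0$ and
$\alpha[j]=\beta+\gamma[j]$. The induction hypothesis and additivity settle both
cases.

Let $\alpha=\phi_k(\beta)$. If $\beta$ is a limit, then
$\alpha[j]=\phi_k(\beta[j])$, and the claim follows from the hypothesis for
$\beta$, Lemma~\ref{collapse} and~\eqref{mono}. The case $\alpha=\phi_0(0)=1$ is
trivial. In the remaining cases $\alpha$ is a limit, and $G_{\alpha[i]}(n)$ has
the form $(i+1)\,Q_0(z)$ or $Q_{k-1}^{(i)}(z)$, with $z$ independent of $i$.
Both expressions increase strictly with $i$. Hence
$G_{\alpha[j]}(n)<G_{\alpha[n]}(n)=G_\alpha(n)$.
\end{proof}

\subsection{Levels and rates of growth}

We next place the $Q_k$ in the Grzegorczyk hierarchy, and then show that an
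ordinal with a small value of $G$ has a low level.

\begin{lemma}\label{Qgrowth}
Let $k\in\N$.
\begin{itemize}
\item[$(i)$] $Q_k(n,y)$ is in $\E_{k+3}$. Consequently,
$G_\alpha\in\E_{l(\alpha)+2}$ for every $\alpha\in\Phi_\omega$.
\item[$(ii)$] $h_2(y)\leq3^{3^y}$ and $h_{k+3}(y)\leq Q_{k+1}(2y+2,0)$ for all
$y$.
\end{itemize}
\end{lemma}
\begin{proof}
For $n\geq1$, property~\eqref{mono} gives
$Q_k^{(n)}(z)\leq Q_k^{(n)}(z+1)\leq Q_k^{(n+1)}(z)$. By induction on $y$,
\begin{equation}\label{sandwich}
Q_k^{(n(y+1))}(0)\;\leq\;Q_{k+1}(y)\;\leq\;Q_k^{((n+1)(y+1))}(0).
\end{equation}

For $(i)$, note that $Q_0\in\E_3$. If $Q_k\in\E_{k+3}$, then its iterate is in
$\E_{k+4}$. The function $Q_{k+1}$ is obtained from this iterate by primitive
recursion, and $Q_k^{((n+1)(y+1))}(0)+y$ bounds it. (The summand $y$ covers
$n=0$, where $Q_{k+1}(y)=y$.) So $Q_{k+1}\in\E_{k+4}$. By Lemma~\ref{collapse},
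$G_\alpha$ is a polynomial if $l(\alpha)=0$, and otherwise it is a composition
of zero, addition and the $Q_k$ with $k<l(\alpha)$.

For $(ii)$, the first bound holds because $z^2+2\leq z^3$ for $z\geq2$. Now fix
$n\geq2$, so that $h_2\leq Q_0^{(2)}$. If $h_{k+2}\leq Q_k^{(2)}$, then
by~\eqref{mono} and~\eqref{sandwich},
\[
h_{k+3}(y)=h_{k+2}^{(y)}(2)\leq Q_k^{(2y)}(2)\leq Q_k^{(2y+2)}(0)
\leq Q_{k+1}(y)\leq Q_{k+1}^{(2)}(y).
\]
By induction, this chain holds for every $k$. For $n=2y+2$, its term
$Q_k^{(2y+2)}(0)$ equals $Q_{k+1}(0)$.
\end{proof}

\begin{lemma}\label{small}
Let $\alpha\in\Phi_\omega$, $k\in\N$ and $n\geq1$.
\begin{itemize}
\item[$(i)$] If $G_\alpha(n)<n$, then $\alpha$ is finite.
\item[$(ii)$] If $G_\alpha(n)<(n+1)^{n-1}$, then $\alpha\in\Psi_\omega$.
\item[$(iii)$] If $G_\alpha(n)<Q_k(n,0)$, then $\alpha\in\Phi_k$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove each part by induction on the generation of $\alpha$. Each hypothesis
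passes from a sum to its summands, and each conclusion holds of $0$ and is
preserved by sums. So let $\alpha=\phi_i(\beta)$. Then
$G_\alpha(n)=Q_i(G_\beta(n))\geq Q_i(0)$.

In $(iii)$, this forces $i<k$. Moreover $G_\beta(n)<G_\alpha(n)$, so
$\beta\in\Phi_k$ and hence $\alpha\in\Phi_k$.

In $(i)$ and $(ii)$, it forces $i=0$, because
\[
Q_1(0)=Q_0(Q_0^{(n-1)}(0))\geq Q_0(n-1)=(n+1)^{n-1}\geq n.
\]
Thus $G_\alpha(n)=(n+1)^{G_\beta(n)}$. In $(i)$ we get $G_\beta(n)=0$. By the
induction hypothesis $\beta$ is finite, so $\beta=0$ and $\alpha=1$. In $(ii)$
we get $G_\beta(n)<n$. By $(i)$, $\beta$ is finite, so
$\alpha=\omega^\beta\in\Psi_\omega$.
\end{proof}

\section{Main Theorem}\label{sec:main}

A nonempty downset $\A\subseteq\Phi_\omega$ is bounded exactly when the levels
of its members are bounded, and then $l(\A)$ is the largest of these levels. We
can therefore treat the bounded and unbounded cases together.

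\begin{theorem}[Main Theorem]\label{main}
Suppose that the downset $\A\subseteq\Phi_\omega$ has an infinite member.
\begin{itemize}
\item[$(i)$] For bounded $\A$, we have $\PredR_\A=\E_{l(\A)+2}$.
\item[$(ii)$] For unbounded $\A$, we have $\PredR_\A=\PR$.
\end{itemize}
\end{theorem}
\begin{proof}
By Fact~\ref{facts}$(i)$, both parts follow from the identity
\[
\PredR_\A=\bigcup_{\alpha\in\A}\E_{l(\alpha)+2}.
\]
Finite ordinals have level $0$, so the union is unchanged if we restrict it to
the infinite members of $\A$. The inclusion from right to left is then
Theorem~\ref{lower}, and the other inclusion is Theorem~\ref{upper}.
\end{proof}

\section{Simulation of the Grzegorczyk Hierarchy}\label{sec:lower}

Fix a downset $\A\subseteq\Phi_\omega$ and an infinite $\alpha\in\A$. By
Lemma~\ref{small}$(i)$, we have $G_\alpha(w)\geq w$ for all $w$. A recursion on
$\alpha$ with selector $w$ therefore passes through at least $w$ successors. The
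first lemma uses these steps to compute any function of $\E_k$ on safe inputs,
once $w$ is large enough.

\begin{lemma}[Clock]\label{clock}
For every $k\geq2$ and $f\in\E_k$, there are $f'(w;\bar x)\in\CA$ and
$\theta_f\in\E_k$ such that $f'(w;\bar x)=f(\bar x)$ whenever
$w\geq\theta_f(\bar x)$.
\end{lemma}
\begin{proof}
Call $f\in\E_k$ \emph{clocked} if such $f'$ and $\theta_f$ exist. Zero,
successor and the projections are clocked, with $\theta_f=0$. If
$f(\bar x)=h(\bar g(\bar x))$ with $h$ and $\bar g$ clocked, take
\[
f'(w;\bar x)=h'(w;\bar g'(w;\bar x)),\qquad
\theta_f(\bar x)=\theta_h(\bar g(\bar x))+\sum_i\theta_{g_i}(\bar x).
\]

Suppose that $f\in\E_k$ satisfies $f(0,\bar x)=g(\bar x)$ and
$f(y+1,\bar x)=h(y,\bar x,f(y,\bar x))$, with $g$ and $h$ clocked. By
Lemma~\ref{iterate}, the following is a predicative ordinal recursion with
selector $w$:
\begin{align*}
F(0,w;y,\bar x)&=g'(w;\bar x),\\
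F(\mu+1,w;y,\bar x)&=C\bigl(;\,y\monus G_\mu(w),\ F(\mu,w;y,\bar x),\
   h'(w;G_\mu(w),\bar x,F(\mu,w;y,\bar x))\bigr),\\
F(\lambda,w;y,\bar x)&=F(\lambda[w],w;y,\bar x).
\end{align*}
Define $\theta_f\in\E_k$ by
\[
\theta_f(y,\bar x)=y+\theta_g(\bar x)+\sum_{i<y}\theta_h(i,\bar x,f(i,\bar x)).
\]
For $w\geq\theta_f(y,\bar x)$, induction on $\mu$ gives
\[
F(\mu,w;y,\bar x)=f(\min(y,G_\mu(w)),\bar x).
\]
Indeed, the successor clause keeps the value if $G_\mu(w)\geq y$, and otherwise
performs step $i=G_\mu(w)$ of the recursion for $f$. The limit clause changes
neither side. Since $G_\alpha(w)\geq w\geq y$, the function
$f'(w;y,\bar x)=F(\alpha,w;y,\bar x)$ shows that $f$ is clocked.

Finally, addition, multiplication and $h_1,\dots,h_{k-1}$ lie in $\E_k$ and are
obtained one after another by composition and primitive recursion. So they are
clocked, and hence so is every member of $\E_k$.
\end{proof}

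It remains to compute a large enough $w$ inside $\PredR_\A$.

\begin{theorem}\label{lower}
If $\alpha$ is an infinite member of a downset $\A\subseteq\Phi_\omega$, then
$\E_{l(\alpha)+2}\subseteq\PredR_\A$.
\end{theorem}
\begin{proof}
We first show that $\E_k\subseteq\PredR_\A$ whenever $h_{k-1}$ has a majorant
$H\in\PredR_\A$. Let $f\in\E_k$. Nesting $a+G_\alpha(w)$ in its safe input shows
that $\sum_iG_\alpha(x_i)$ is in $\PredR_\A$. By Fact~\ref{facts}$(iii)$ and the
monotonicity of $h_{k-1}$, there is a constant $M$ such that
\[
W(\bar x):=H^{(M)}\Bigl(\sum_iG_\alpha(x_i)\Bigr)
\geq h_{k-1}^{(M)}\Bigl(\sum_ix_i\Bigr)\geq\theta_f(\bar x).
\]
Then $W\in\PredR_\A$, and so $f(\bar x)=f'(W(\bar x);\bar x)$ is in $\PredR_\A$.

We now supply the majorants. Lemma~\ref{iterate}, applied to
$e(w;a)=a+G_\alpha(w)$ with $\mu=\alpha$ and $a=2$, puts $G_\alpha(w)^2+2$ in
$\PredR_\A$. This is a majorant of $h_1$. Hence $\E_2\subseteq\PredR_\A$, which
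settles the case $l(\alpha)=0$.

If $l(\alpha)=1$, then Lemma~\ref{small}$(ii)$ gives
$G_\alpha(y+1)\geq(y+2)^y\geq3^y$. Therefore
$G_\alpha(G_\alpha(y+1)+1)\geq3^{3^y}\geq h_2(y)$.

If $l(\alpha)=l\geq2$, then $\alpha\notin\Phi_{l-1}$. Lemmas~\ref{small}$(iii)$
and~\ref{Qgrowth}$(ii)$ give
\[
G_\alpha(2y+2)\geq Q_{l-1}(2y+2,0)\geq h_{l+1}(y).
\]
In both cases the majorant is composed of $G_\alpha$ and functions in $\E_2$, so
it lies in $\PredR_\A$.
\end{proof}

\section{Simulation of \texorpdfstring{$\PredR_\A$}{PredR(A)}}\label{sec:upper}

To evaluate an ordinal recursion, we must be able to walk down a tree, and we
must know how many steps are enough. The Descent Lemma answers the second
question, so very little is required of a notation system.

\subsection{Notation systems}

\begin{definition}
An \emph{$\E_k$-notation system} for a set $S\subseteq\Omega$ consists of a set
of natural numbers called \emph{names}, an ordinal $|v|$ for each name $v$, and
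total functions $\kappa,\rho\in\E_k$. Every member of $S$ must be of the form
$|v|$. For every name $v$ and all $i,j\in\N$, the number $\kappa(v)$ must encode
the kind of $|v|$, and $\rho(v,j,i)$ must be a name with
$|\rho(v,j,i)|=|v|[j]^i$.
\end{definition}

\begin{lemma}\label{notation}
\begin{itemize}
\item[$(i)$] Every finite $S\subseteq\Psi_\omega$ has an $\E_2$-notation system.
\item[$(ii)$] For every $l\geq1$, the set $\Phi_l$ has an $\E_3$-notation
system.
\end{itemize}
\end{lemma}
\begin{proof}
For $(i)$, choose $r,d\geq1$ such that every member of $S$ is a sum of at most
$r$ powers $\omega^p$ with $p\leq d$. Let $p_1,\dots,p_m$ consist of $r$ copies
of the block $d,d-1,\dots,0$. The names are the codes of $m$-tuples of numbers,
with
\[
|(c_1,\dots,c_m)|=\omega^{p_1}\cdot c_1+\dots+\omega^{p_m}\cdot c_m .
\]
Using one block for each summand, we can name every member of $S$.

The zero tuple names $0$ and is its own child. For any other tuple, let $c_s$ be
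the last nonzero entry, and apply~\eqref{sumchild}. If $p_s=0$, the tuple names
a successor, and lowering $c_s$ by one names its child. If $p_s>0$, the tuple
names a limit, and $p_{s+1}=p_s-1$. We then name the $j$-th child by lowering
$c_s$ by one and setting $c_{s+1}=j+1$. As $m$ is fixed, these operations are in
$\E_2$. However often we take the $j$-th child, the result is bounded by the
code of $(c_1+j+1,\dots,c_m+j+1)$. So $\rho\in\E_2$ by bounded recursion.

For $(ii)$, use an alphabet with $l$ opening brackets, written ``$\fs_k($'' for
$k<l$, and one closing bracket. The names are the balanced words, read as
numerals in base $l+2$ with nonzero digits. A balanced word is either the empty
word $\varepsilon$ or splits uniquely as $u\,\fs_k(s)$ with $u$ and $s$
balanced. Put
\[
|\varepsilon|=0,\qquad|u\,\fs_k(s)|=|u|+\phi_k(|s|).
\]
By associativity $|ut|=|u|+|t|$, so the named ordinals are exactly the members
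of $\Phi_l$.

Write $\one$ for $\fs_0(\varepsilon)$. Let $\kappa$ declare $\varepsilon$ to be
zero, words of the form $u\one$ to be successors, and all other names to be
limits. Define $\varepsilon[j]=\varepsilon$, $(u\one)[j]=u$, and
\begin{align*}
(u\,\fs_0(s\one))[j]&=u\,\fs_0(s)\cdots\fs_0(s) &&(j+1\text{ copies}),\\
(u\,\fs_{k+1}(\varepsilon))[j]&=u\,\fs_k^{(j)}(\varepsilon),\\
(u\,\fs_{k+1}(s\one))[j]&=u\,\fs_k^{(j)}(\fs_{k+1}(s)\one),\\
(u\,\fs_k(s))[j]&=u\,\fs_k(s[j]) &&(s\text{ a limit}).
\end{align*}
These clauses transcribe Definition~\ref{veblen}. By~\eqref{sumchild} and
induction on the length of a name $t$, the kind assigned to $t$ is that of
$|t|$, and $|t[j]|=|t|[j]$.

Let $\|t\|$ count the bracket pairs of $t$. Then $\|t[j]\|\leq(j+1)\|t\|$: the
first displayed clause repeats a part of $t$ at most $j+1$ times, the next two
add at most $j$ pairs, and the last preserves the inequality. Hence
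$\|t[j]^i\|\leq(j+1)^i\|t\|$, which gives an elementary bound on the code of
$t[j]^i$. Set $t[j]=0$ when $t$ is not a name. By Fact~\ref{facts}$(v)$, the
functions $\kappa$ and $t[j]$ are elementary, the latter by bounded
course-of-values recursion. So is $\rho(t,j,i)=t[j]^i$, by bounded recursion.
\end{proof}

\subsection{Bounding and simulation}

Fix a downset $\A\subseteq\Phi_\omega$ and a finite nonempty $S\subseteq\A$, and
put $k=2+\max_{\alpha\in S}l(\alpha)$. By Lemma~\ref{notation}, we may fix an
$\E_k$-notation system for $S$. By Lemma~\ref{Qgrowth}$(i)$, the function
\[
B(x)=\sum_{\alpha\in S}G_\alpha(x)
\]
is in $\E_k$. Let $S_x$ be the closure of $S$ under the maps $\mu\mapsto\mu[j]$
with $j<x$, so that $S\subseteq S_x\subseteq S_{x+1}\subseteq\A$. By
Lemma~\ref{descent}, each of these maps strictly lowers $G_\mu(x)$ unless
$\mu=0$. Hence $G_\mu(x)\leq B(x)$ on $S_x$, and
\begin{equation}\label{stop}
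\mu[j]^{B(x)}=0\qquad\text{for all }\mu\in S_x\text{ and }j<x.
\end{equation}

Call $(\bar v,\bar n)$ \emph{$x$-admissible} if the $\bar v$ are names of
members of $S_x$ and $\max\bar n\leq x$. Such a tuple remains admissible when
$x$ is increased.

\begin{lemma}[Simulation]\label{simulation}
Suppose that $f\in\CA$ has a derivation whose ordinal constants all lie in $S$.
Then there are $f^*,b_f\in\E_k$ such that
\[
f^*(x,\bar v,\bar n,\bar a)=f(|\bar v|,\bar n;\bar a)\leq b_f(x)+\max\bar a
\]
for all $x$ and $\bar a$ and all $x$-admissible $(\bar v,\bar n)$.
\end{lemma}
\begin{proof}
Use induction on the derivation. An initial function simulates itself, with
$b_f(x)=x+1$. For a structural rule, apply the same rule to the names. For the
substitution of $\alpha\in S$, substitute a name of $\alpha$. Neither operation
changes the bound.

For a safe composition
$f=h(\bar\mu,\bar s(\bar\mu,\bar n;);\bar t(\bar\mu,\bar n;\bar a))$, put
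$x'=x+\sum_ib_{s_i}(x)$. The $s_i$ have no safe inputs, so on $x$-admissible
inputs their values are at most $x'$. The inputs passed to $h$ are thus
$x'$-admissible, and we can take
\begin{align*}
f^*(x,\bar v,\bar n,\bar a)&=
h^*\bigl(x',\bar v,\bar s^*(x,\bar v,\bar n),\bar t^*(x,\bar v,\bar n,\bar a)\bigr),\\
b_f(x)&=b_h(x')+\sum_ib_{t_i}(x).
\end{align*}

Finally, let $f$ be obtained by recursion from $g$, $\hs$, $\hl$ and $q$. Given
$x,v,\bar u,\bar n,\bar a$, where $v$ stands for the recursion argument and
$\bar u$ for the other ordinal inputs, put
\begin{gather*}
x'=x+b_q(x)+1,\qquad j=q^*(x,\bar n),\qquad m=B(x'),\qquad
v_i=\rho(v,j,m\monus i),\\
c=b_{\hs}(x')+b_{\hl}(x'),\qquad b_f(x)=b_g(x')+mc .
\end{gather*}
Suppressing the parameters, define $F(0)=g^*(x',\bar u,\bar n,\bar a)$ and
\[
F(i+1)=
\begin{cases}
F(i) & \text{if }\kappa(v_{i+1})\text{ is ``zero''},\\
\hs^*(x',v_i,\bar u,\bar n,F(i),\bar a) &
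   \text{if }\kappa(v_{i+1})\text{ is ``successor''},\\
\hl^*(x',v_{i+1},\bar u,\bar n,F(i),\bar a) & \text{otherwise},
\end{cases}
\]
except that each value, including $F(0)$, is replaced by its minimum with
$b_f(x)+\max\bar a$. This truncation makes the recursion bounded on all inputs.
So $f^*(x,v,\bar u,\bar n,\bar a):=F(m)$ is in $\E_k$.

Now suppose that $(v,\bar u,\bar n)$ is $x$-admissible. Then $j=q(\bar n;)<x'$,
so every $\mu_i:=|v_i|$ lies in $S_{x'}$. We have $\mu_0=0$ by~\eqref{stop},
$\mu_i=\mu_{i+1}[j]$ for $i<m$, and $\mu_m=|v|$. We claim that, for $i\leq m$,
\[
F(i)=f(\mu_i,|\bar u|,\bar n;\bar a)\leq b_g(x')+ic+\max\bar a .
\]
For $i=0$ this is the hypothesis on $g$. If $\mu_{i+1}=0$, then $\mu_i=0$ and
the value does not change. Otherwise, the hypothesis on $\hs$ or $\hl$ applies
at $x'$. It shows that the untruncated value of $F(i+1)$ is
$f(\mu_{i+1},|\bar u|,\bar n;\bar a)$, and that this is at most
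\[
c+\max(F(i),\bar a)\leq b_g(x')+(i+1)c+\max\bar a\leq b_f(x)+\max\bar a .
\]
So the truncation has no effect, and the claim follows. Its instance $i=m$ is
the assertion of the lemma.
\end{proof}

\begin{theorem}\label{upper}
If $\A\subseteq\Phi_\omega$ is a nonempty downset, then every function in
$\PredR_\A$ belongs to $\E_{l(\alpha)+2}$ for some $\alpha\in\A$.
\end{theorem}
\begin{proof}
Given $f(\bar n;)\in\CA$, choose a finite nonempty $S\subseteq\A$ containing the
ordinal constants of a derivation of $f$, and let $\alpha\in S$ have the largest
level. By Lemma~\ref{simulation}, $f(\bar n;)=f^*(\max\bar n,\bar n)$ with
$f^*\in\E_{l(\alpha)+2}$.
\end{proof}

Theorem~\ref{main} is now proved. The characterization of the whole Grzegorczyk
hierarchy given in~\cite{AGR} follows, again without unique representation.

\begin{corollary}
The class $\PredR_\A$ is $\E_2$ for $\A=\Psi_\omega$, is $\E_{k+2}$ for
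$\A=\Phi_k$ with $k\geq1$, and is $\PR$ for $\A=\Phi_\omega$.
\end{corollary}
\begin{proof}
These sets contain $\omega=\phi_0(1)$, and the proof of Lemma~\ref{notation}
shows that they are closed under children. It remains to find an ordinal of
level $k$ in $\Phi_k$. By Lemma~\ref{Qgrowth}$(i)$, any $\alpha\in\Phi_k$ with
$G_\alpha\notin\E_{k+1}$ will do. For $k=1$, take $\alpha=\omega^\omega$, where
$G_\alpha(n)=(n+1)^{n+1}$. For $k\geq2$, take $\alpha=\phi_{k-1}(0)$, where
$G_\alpha(2y+2)\geq h_{k+1}(y)$. In both cases Fact~\ref{facts}$(iii)$ applies.
\end{proof}

\section{Conclusion and Future Work}

We have derived the classification of~\cite{AGR} from three properties of the
Veblen trees. Their children are easy to compute, $G_\alpha(n)$ falls along
every edge of index below $n$, and $G_\alpha$ has the rate of growth that
corresponds to the level of $\alpha$. The Clock and Simulation Lemmas use
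nothing else about these trees.

The authors of~\cite{AGR} propose extending the classification beyond
$\Phi_\omega$. A natural first step would be to check the same three properties
for Veblen functions of infinite index. We have not done so here.

\end{document}
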